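\documentclass[12pt]{amsart}
\usepackage{amssymb,a4wide,mathrsfs,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathscr{P}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\shE}{\mathcal{E}}
\newcommand{\shF}{\mathcal{F}}
\newcommand{\shG}{\mathcal{G}}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\shI}{\mathcal{I}}
\newcommand{\shK}{\mathcal{K}}
\newcommand{\shL}{\mathcal{L}}
\newcommand{\shV}{\mathcal{V}}
\newcommand{\ext}{{\textstyle\bigwedge}}
\newcommand{\Conv}{\operatorname{Conv}}
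\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\Dlog}{\operatorname{Dlog}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Spec}{\operatorname{Spec}}

\begin{document}

\title[Log Hodge groups via vector bundles on toric strata]
{Log Hodge Groups via Vector Bundles on Toric Strata}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section*{Introduction.}

In \cite{PartI}, Gross and Siebert attach a log Calabi-Yau space
$X_0^\dagger=X_0(B,\P,s)^\dagger$ to an integral affine manifold with
singularities $B$, a polyhedral decomposition $\P$ and gluing data $s$. It is
a union of toric varieties, log smooth over the standard log point outside a
closed set $Z$ of codimension two. The main theorem of the sequel
\cite{PartII} says that its log Hodge groups can be read off from $B$. This is
what makes the discrete Legendre transform exchange Hodge numbers. The purpose
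of the present paper is to give a short proof of that theorem.

Let $j:X_0\setminus Z\to X_0$ and $i:B\setminus\Delta\to B$ be the inclusions,
$\Delta$ being the discriminant locus. Let $\Lambda$ and $\check\Lambda$ be the
local systems of integral tangent and cotangent vectors on $B\setminus\Delta$.
Simplicity of $(B,\P)$ requires a certain lattice polytope attached to each
cell to be an elementary simplex, see (D) below. We call $(B,\P)$
\emph{standard} if all these simplices are standard. This is the hypothesis of
\cite{PartII}, Theorem~3.21.

\begin{theorem}[\cite{PartII}, Theorems 0.1, 3.21--3.23 and 3.26]
\label{main}
Let $(B,\P)$ be positive and simple of dimension $n$, let $s$ be lifted gluing
data, and put $X_0=X_0(B,\P,s)$.
\begin{enumerate}
\item If $(B,\P)$ is standard, or if $p\in\{0,1,n-1,n\}$, there are canonical
isomorphisms
\[
H^q(X_0,j_*\Omega^p_{X_0^\dagger/\kk^\dagger})\cong
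H^q(B,i_*\ext^p\check\Lambda\otimes\kk).
\]
\item If $(B,\P)$ is standard, there are canonical isomorphisms
\[
\HH^r(X_0,j_*\Omega^\bullet_{X_0^\dagger/\kk^\dagger})\cong
\bigoplus_{p+q=r}H^q(B,i_*\ext^p\check\Lambda\otimes\kk).
\]
\item If the holonomy of $B$ lies in $\ZZ^n\rtimes\SL_n(\ZZ)$, there are
canonical isomorphisms
\[
H^q(X_0,\Theta_{X_0^\dagger/\kk^\dagger})\cong H^q(B,i_*\Lambda\otimes\kk).
\]
For $q=1$ this is the tangent space to the functor of divisorial log
deformations.
\end{enumerate}
\end{theorem}

The proof in \cite{PartII} resolves $j_*\Omega^p$ by a barycentric complex of
sheaves on the toric strata, and shows that its terms are acyclic. Both steps
are long. For the first, one constructs toric models of the log structure at
the points of $Z$ (\cite{PartII}, Theorem~2.6). One then determines
derivations, forms and their restrictions to strata in these models, one
monomial at a time (\S\S1 and 3.1). For the second, each term is resolved again
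by sheaves of forms on intersections of components of $Z$. Three inductive
arguments establish the exactness of this second resolution, the acyclicity of
its terms, and its exactness on global sections (Lemmas~3.18--3.20).

Later work has widened the setting. Ruddat \cite{Ruddat} extends the local
models and the barycentric resolution beyond the simple case. He computes the
cohomology of its terms by a Koszul complex for spaces of hypersurface type;
for simple $(B,\P)$ this means $l\le1$ in (D) below. Felten, Filip and Ruddat
\cite{FFR} prove that the Hodge--de Rham spectral sequence of a proper log
toroidal family over a log point degenerates, using local models and reduction
to positive characteristic. For the non-toroidal case see \cite{FZ}.
Degeneration by itself gives neither (1) nor the canonical splitting in (2).
On the affine side, Yamamoto \cite{Yamamoto} compares the groups on $B$ with
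tropical cohomology.

We keep the barycentric complex, but obtain both steps from one observation.
\emph{Each sheaf occurring in the complex is, up to a trivial factor, a tensor
product of vector bundles, one for each divisor cut out by $Z$ on the stratum.
Each of these is a sum of a trivial bundle and kernels in an exact Koszul
complex} (Proposition~\ref{product}). This is checked in codimension one on
the stratum, where the divisors do not meet. Acyclicity then follows at once
from a vanishing theorem for toric line bundles. Moreover, the sheaves are
locally free and compatible with restriction to smaller strata, and this makes
the exactness of the barycentric complex formal. It reduces to the fact that a
polytope has a largest face (Theorem~\ref{resolution}). Thus we need no local
models along $Z$, no forms on intersections of components of $Z$, and none of
the three inductions. The local calculations of \cite{PartII} also serve there
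for higher order deformations and base change, which we do not discuss.

Here is the plan, together with what is borrowed. In \S1 we derive the rule for
gluing log forms across an edge and use it to define the sheaves on the strata.
The rule is \cite{PartII}, Lemmas~3.12 and 3.13, and our definition is
suggested by the description obtained there in Corollary~3.4. In \S2 we prove
the product decomposition and the vanishing theorem. The Koszul complex for a
single divisor is due to Ruddat (\cite{Ruddat}, \S3.4). The condition on poles
appears in \cite{PartII}, Proposition~3.17, and local freeness is stated
without proof in Remark~3.7 there. The count of lattice points is that of
\cite{PartII}, Lemma~3.19, whose proof also uses a product decomposition, for
forms on intersections of components of $Z$. In \S3 we prove the exactness of
the complex and deduce Theorem~\ref{main}; the passage from an acyclic
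resolution to the theorem follows \cite{PartII}, \S3.3. No result of
\cite{PartII} or \cite{Ruddat} is assumed. Beyond standard facts, we use only
the construction of $X_0^\dagger$ in \cite{PartI}, which we now recall.

\section*{Notational summary}

The field $\kk$ is algebraically closed of characteristic zero, $B$ is compact,
and $\P$ is a toric polyhedral decomposition with $(B,\P)$ positive and simple.
We write $v$ for vertices, $\omega$ for edges, $\sigma$ for maximal cells and
$\tau,\eta$ for arbitrary cells. Cells may intersect themselves. Accordingly
$\P$ is a category, in which the arrows $\tau\to\eta$ correspond to the faces
of the lattice polytope covering $\eta$. Expressions such as ``a vertex of
$\tau$'' refer to arrows. Without self-intersections, $\to$ just means
$\subseteq$.

We take $\Delta$ to be the union of those simplices of the barycentric
subdivision that contain neither a vertex of $\P$ nor the barycentre of a
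maximal cell. Extending the affine structure over part of $\Delta$ does not
change the sheaves in Theorem~\ref{main}. Put $N_v=\check\Lambda_v\otimes\kk$.
Whenever a maximal cell $\sigma$ has been chosen, we identify the spaces $N_v$,
$v\to\sigma$, with $N=\check\Lambda_\sigma\otimes\kk$ by parallel transport.
The tangent lattice of $\tau$ is $\Lambda_\tau$. For an edge with endpoints
$v,v'$, the primitive vector pointing from $v$ to $v'$ is $d_{vv'}$.
Contraction with a tangent vector $m$ is written $\iota(m)$.

\medskip
\noindent\textbf{(A) Strata} (\cite{PartI}, \S2.2).
To each cell belongs a complete toric variety $X_\tau$ with character lattice
$\Lambda_\tau^\perp$, and a finite map $q_\tau:X_\tau\to X_0$ normalizing its
image. The closed toric strata of $X_\tau$ correspond to the arrows
$\tau\to\eta$. They are identified with the $X_\eta$, compatibly with
composition and with the maps to $X_0$. Let $P_\sigma$ be the monoid of
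integral affine functions that are non-negative on $\sigma$, and let
$\rho\in P_\sigma$ be the constant $1$. The schemes
\[
V(\sigma)=\Spec\kk[P_\sigma]/(z^\rho)
\]
form an \'etale cover of $X_0$. For $\tau\to\sigma$, the stratum
$V_\tau\subseteq V(\sigma)$ is identified with the affine chart of $X_\tau$
around the fixed point $X_\sigma$. All these identifications are the toric ones
up to torus translations depending on $s$, which merely rescale monomials.
Sheaves on $X_0$ are taken in the \'etale topology. On $X_\tau$, ``off $Z$''
means outside $q_\tau^{-1}(Z)$.

\medskip
\noindent\textbf{(B) The log structure} (\cite{PartI}, Theorem~3.22 and its
proof, and Theorem~5.2).
On $V(\sigma)$ the log structure is specified by functions $f_\omega$ on
$V_\omega$ with non-zero constant term, one for each edge of $\sigma$. The set
$Z$ is the union of their zero loci, so it contains no toric stratum. Off $Z$
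the space is log smooth over $\kk^\dagger$. \'Etale locally it has there a
chart $\varphi:P_\sigma\to\O$, with $\rho$ defining the map to the log point,
of the following form. There are homomorphisms
$h_v:\check\Lambda_\sigma\to\O_{V_v}^\times$ such that, for $a\in P_\sigma$
with linear part $u$,
\begin{equation}
\label{chart}
\varphi(a)|_{V_v}=
\begin{cases}h_v(u)z^u&\text{if }a(v)=0,\\ 0&\text{if }a(v)>0,\end{cases}
\end{equation}
and for each edge $\omega$ with endpoints $v,v'$ and each
$u\in\check\Lambda_\sigma$,
\begin{equation}
\label{ratio}
h_{v'}(u)/h_v(u)=f_\omega^{\langle d_{vv'},u\rangle}\quad\text{on }V_\omega.
\end{equation}

\medskip
\noindent\textbf{(C) Monodromy} (\cite{PartI}, \S1.5 and the proof of
Theorem~5.2).
Let $\omega$ be an edge of $\sigma$ and $\sigma'$ with endpoints $v,v'$. The
loop through $v,\sigma,v',\sigma'$ acts on $\check\Lambda_v$ by
\[
u\longmapsto u\pm\langle d_{vv'},u\rangle\, n_\omega^{\sigma\sigma'}
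\]
for a vector $n_\omega^{\sigma\sigma'}\in\Lambda_\omega^\perp$. For
$\omega\to\tau\to\sigma$, the Newton polytope of $f_\omega|_{V_\tau}$ is
\[
\check\Delta_\omega(\tau)=\Conv\{n_\omega^{\sigma\sigma'}\mid\tau\to\sigma'\}.
\]
By positivity this is the polytope of a globally generated line bundle on
$X_\tau$.

\medskip
\noindent\textbf{(D) Simplicity} (\cite{PartI}, Definition~1.60, Remark~1.61,
and the proofs of Theorem~5.2 and Corollary~5.8).
Each cell $\tau$ has disjoint sets of edges $\Omega_1,\ldots,\Omega_l$, with
$l=0$ if $\dim\tau\in\{0,n\}$, such that the following holds for any
$\tau\to\sigma$.
\begin{itemize}
\item The subspaces $T_i\subseteq\Lambda_\tau\otimes\kk$ spanned by the edges
in $\Omega_i$ form a direct sum.
\item For $\omega\in\Omega_i$ the functions $f_\omega|_{V_\tau}$ are constant
multiples of a single function $f_i$. For the remaining edges of $\tau$ they
are constant.
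\item If $\check\Delta_i$ is the Newton polytope of $f_i$, then
$\Conv(\bigcup_i\check\Delta_i\times\{e_i\})$ is an elementary simplex, that is,
a simplex whose only lattice points are its vertices. Here $e_1,\ldots,e_l$ is
the standard basis of $\ZZ^l$.
\end{itemize}
This last simplex is the one required to be standard in Theorem~\ref{main}. Let
$u_{i0}=0,u_{i1},u_{i2},\ldots$ be the vertices of $\check\Delta_i$. Then
\[
f_i=\sum_\nu c_{i\nu}z^{u_{i\nu}},\qquad c_{i\nu}\in\kk^\times.
\]
The vectors $(u_{i\nu},0)$, $\nu>0$, and $(0,e_i-e_1)$, $i>1$, are a basis of
the lattice generated by the edges of the simplex. So \emph{the $u_{i\nu}$ with
$\nu>0$, taken for all $i$ together, are linearly independent, and in the
standard case they are part of a lattice basis.}

\medskip
Finally we use the vanishing theorems of Demazure and of Batyrev--Borisov.

\medskip
\noindent\textbf{(E) Toric line bundles} (\cite{CLS}, Proposition~4.3.3,
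Theorems~9.2.3 and 9.2.7).
Let $\shL$ be a globally generated line bundle with polytope $\Xi$ on a
complete toric variety. Then $H^0(\shL)$ has the monomial basis indexed by the
lattice points of $\Xi$, and $H^q(\shL)=0$ for $q>0$. If the relative interior
of $\Xi$ contains no lattice point, then $H^q(\shL^{-1})=0$ for all $q$.

\section{Log differentials on the strata}

Write $\Omega^p=j_*\Omega^p_{X_0^\dagger/\kk^\dagger}$ and
$\Omega=\bigoplus_p\Omega^p$. For $v\to\eta$ the trivial bundle
$\O_{X_\eta}\otimes\ext N_v$ carries the differential
\[
d(z^u\otimes\alpha)=z^u\otimes(u\wedge\alpha),
\]
which commutes with restriction to strata. The differential of a function on
$X_\eta$ takes values in $\Lambda_\eta^\perp\otimes\kk$, and it vanishes at
every torus fixed point where the function is regular.

\begin{lemma}
\label{gluing}
The following holds off $Z$.
\begin{enumerate}
\item There are canonical isomorphisms
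$\psi_v:q_v^*\Omega\to\O_{X_v}\otimes\ext N_v$ of graded algebras, and
$\alpha\mapsto\psi_v(q_v^*\alpha)$ commutes with $d$.
\item If $\omega$ is an edge of $\sigma$ with endpoints $v,v'$, then on
$V_\omega$
\[
\psi_{v'}\circ\psi_v^{-1}=1+\dlog f_\omega\wedge\iota(d_{vv'}).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite{Kato}, (1.7) and (3.10), $\Omega^1$ is locally free off $Z$. In a
chart as in (B) it is generated by the ordinary differentials $dg$ and by
symbols $\dlog a$, additive in $a\in P_\sigma$, subject to
$d\varphi(a)=\varphi(a)\dlog a$ and $\dlog\rho=0$. With $u$ the linear part of
$a$, put
\[
\psi_v(dg)=d(g|_{V_v}),\qquad \psi_v(\dlog a)=u+\dlog h_v(u).
\]
By \eqref{chart} this respects the relations. The image contains
$\dlog h_v(u)$, because $h_v(u)$ extends locally to a function on $V(\sigma)$.
It therefore contains $u$, and $\psi_v$ is surjective. On the big torus of $X_v$
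the log structure is pulled back from the log point, and $\psi_v$ is the usual
trivialization of the cotangent bundle. Thus $\psi_v$ is a surjection of vector
bundles of equal rank, hence an isomorphism. Extend it to exterior powers.
Independence of the chart and compatibility with $d$ hold on the big torus,
hence everywhere. This proves (1).

On $V_\omega$, both $\psi_v$ and $\psi_{v'}$ send $dg$ to $d(g|_{V_\omega})$,
which $\iota(d_{vv'})$ annihilates. Moreover, by \eqref{ratio},
\[
(\psi_{v'}-\psi_v)(\dlog a)=\langle d_{vv'},u\rangle\dlog f_\omega,
\qquad \iota(d_{vv'})\psi_v(\dlog a)=\langle d_{vv'},u\rangle.
\]
This gives (2) in degree one. The general case follows, since for any one-form
$\theta$ and vector $m$ the operator $1+\theta\wedge\iota(m)$ is multiplicative.
\end{proof}

\begin{definition}
For $\tau\to\eta$, let
\[
\shE_{\tau\eta}=\bigoplus_p\shE^p_{\tau\eta}\ \subseteq\
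\bigoplus_{v\to\tau}\O_{X_\eta}\otimes\ext N_v
\]
be the sheaf of tuples $(\alpha_v)$ for which the section
$\psi_v^{-1}(\alpha_v)$ of $q_\eta^*\Omega$, defined off $Z$, is independent of
$v$.
\end{definition}

Off $Z$ we have $\shE_{\tau\eta}=q_\eta^*\Omega$. Since $Z$ contains no stratum,
$\shE_{\tau\eta}$ has no non-zero section supported over $Z$. For
$\tau'\to\tau\to\eta\to\eta'$ there is a \emph{structure map}
$\shE_{\tau\eta}\to\shE_{\tau'\eta'}$, which keeps the components indexed by
vertices of $\tau'$ and restricts them to $X_{\eta'}$. These maps are compatible
with composition.

The edge graph of a polytope is connected. So after any choice of
$\eta\to\sigma$, the sheaf $\shE_{\tau\eta}$ is cut out by the following
equations between rational sections, one for each edge $\omega$ of $\tau$:
\begin{equation}
\label{edge}
\alpha_{v'}=\alpha_v+\dlog f_\omega\wedge\iota(d_{vv'})\alpha_v.
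\end{equation}
On $X_\eta$ the differential $d$ anticommutes with $\iota(d_{vv'})$, because
$d_{vv'}\in\Lambda_\eta$. It also anticommutes with multiplication by the closed
form $\dlog f_\omega$. Hence $d$ acts componentwise on $\shE_{\tau\eta}$,
commuting with the structure maps.

\section{Calculations on a single stratum}

In this section we fix $v\to\tau\to\eta\to\sigma$, write $Y=X_\eta$, and use the
data (D) of the cell $\tau$.

\subsection{The product decomposition}

The restriction $g_i$ of $f_i$ to $Y$ consists of the terms of $f_i$ with
exponent in $\Lambda_\eta^\perp$. Number the exponents so that
\[
g_i=\sum_{\nu=0}^{d_i}c_{i\nu}z^{u_{i\nu}},
\]
and let $\Xi_i$ be the Newton polytope of $g_i$, an elementary simplex of
dimension $d_i\ge0$. By (C), $g_i$ is a section of a globally generated line
bundle with polytope $\Xi_i$. Let $Z_i\subseteq Y$ be its divisor of zeros, and
identify the bundle with $\shL_i=\O_Y(Z_i)$. The rational functions
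\[
x_{i\nu}=c_{i\nu}z^{u_{i\nu}}/g_i,\qquad 0\le\nu\le d_i,
\]
then generate $\shL_i$, form a basis of $H^0(Y,\shL_i)$, and have sum $1$.

The divisor $Z_i$ contains no toric stratum, as every vertex of $\Xi_i$ has a
non-zero coefficient. \emph{No two of the $Z_i$ have a common component.}
Otherwise two of the Laurent polynomials $g_i$ would have a common factor that
is not a monomial. Its Newton polytope would be a positive-dimensional
Minkowski summand of two of the $\Xi_i$, contradicting the linear independence
in (D).

Choose subspaces $U_1,\ldots,U_l\subseteq\Lambda_\tau^\perp\otimes\kk$ which form
a direct sum, with $u_{i1},\ldots,u_{id_i}\in U_i$. The spans of these vectors
are one possible choice. Put
\[
\theta_i=\dlog g_i=\sum_\nu x_{i\nu}\otimes u_{i\nu},\qquad
\shK_i^a=\{\beta\in\O_Y\otimes\ext^aU_i\mid\theta_i\wedge\beta
\text{ is regular}\},
\]
and $\shK_i=\bigoplus_a\shK_i^a$. Let $\hat U_i=\kk e\oplus U_i$, where $e$ is a
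new basis vector.

\begin{lemma}
\label{koszul}
Multiplication by $e+\theta_i$ defines an exact sequence
\[
0\to\shL_i^{-a-1}\to\cdots\to\shL_i^{-1}\otimes\ext^a\hat U_i\to
\O_Y\otimes\ext^{a+1}\hat U_i\xrightarrow{\ \kappa\ }
\shL_i\otimes\ext^{a+2}\hat U_i\to\cdots,
\]
and $\shK_i^a\cong\ker\kappa$. In particular $\shK_i^a$ is locally free, and for
fixed $U_i$ its formation commutes with restriction to strata of $Y$ containing
$X_\sigma$.
\end{lemma}

\begin{proof}
The section $e+\theta_i=\sum_\nu x_{i\nu}\otimes(e+u_{i\nu})$ of
$\shL_i\otimes\hat U_i$ vanishes nowhere, since the $x_{i\nu}$ generate $\shL_i$
and the vectors $e+u_{i\nu}$ are linearly independent. Its Koszul complex is
therefore exact and locally split. For $\beta,\gamma$ with values in $\ext U_i$,
\[
(e+\theta_i)\wedge(e\wedge\beta+\gamma)
=e\wedge(\gamma-\theta_i\wedge\beta)+\theta_i\wedge\gamma,
\]
which is zero exactly when $\gamma=\theta_i\wedge\beta$. So
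$e\wedge\beta+\gamma\mapsto\beta$ maps $\ker\kappa$ isomorphically onto
$\shK_i^a$. Finally, $\shL_i$ and $\theta_i$ restrict to the corresponding
objects on a stratum, and kernels in a locally split complex commute with
restriction.
\end{proof}

Let $T=\bigoplus_iT_i$. Choose a splitting of the surjection
$N\to T^*=\bigoplus_iT_i^*$, and let $S_i\subseteq N$ be the image of $T_i^*$.
Choose also a complement $U_0$ to $U_1\oplus\cdots\oplus U_l$ in $T^\perp$. Then
\[
N=U_0\oplus\bigoplus_{i=1}^l(S_i\oplus U_i),\qquad
\ext N=\ext U_0\otimes\bigotimes_{i=1}^l\big(\ext S_i\otimes\ext U_i\big).
\]
The space $T_i$ pairs perfectly with $S_i$ and annihilates all other summands of
$N$.

\begin{proposition}
\label{product}
Projection to the component $\alpha_v$ identifies $\shE_{\tau\eta}$ with the
subsheaf
\[
\shE'=\ext U_0\otimes\bigotimes_{i=1}^l
\Big(\big(\O_Y\otimes\ext U_i\big)\oplus\big(\ext^{>0}S_i\otimes\shK_i\big)\Big)
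\]
of $\O_Y\otimes\ext N$.
\end{proposition}

\begin{proof}
For $m\in T$ we have $\iota(m)\theta_i=0$. So the operators
$\theta_i\wedge\iota(m)$ commute with each other, and the product of two of them
with the same $i$ is zero. Let $\gamma$ be an edge path in $\tau$ from $v$ to a
vertex $v'$. Let $m_i(\gamma)\in T_i$ be the sum of the primitive directions of
those steps of $\gamma$ that lie in $\Omega_i$. By Lemma~\ref{gluing} and (D),
\begin{equation}
\label{path}
\psi_{v'}\circ\psi_v^{-1}=\prod_{i=1}^l
\big(1+\theta_i\wedge\iota(m_i(\gamma))\big)
\end{equation}
at the generic point of $Y$. Thus $\shE_{\tau\eta}$ is the sheaf of those
$\alpha\in\O_Y\otimes\ext N$ whose images under all the operators \eqref{path}
are regular. As $\gamma$ varies the $m_i(\gamma)$ span $T_i$, because any edge of
$\tau$ can be appended to a suitable path.

Since $Y$ is normal, membership in $\shE_{\tau\eta}$ can be tested at the generic
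points of prime divisors. The same is true of $\shE'$, which by
Lemma~\ref{koszul} is a locally free subsheaf of full rank. Outside
$\bigcup_iZ_i$ both sheaves equal $\O_Y\otimes\ext N$. It remains to compare them
at a generic point of some $Z_i$.

At such a point $\theta_{i'}$ is regular for all $i'\ne i$. So the factors of
\eqref{path} with $i'\neq i$ are automorphisms of $\O_Y\otimes\ext N$, and
$\shK_{i'}=\O_Y\otimes\ext U_{i'}$. Hence a regular $\alpha$ lies in
$\shE_{\tau\eta}$ if and only if $\theta_i\wedge\iota(m)\alpha$ is regular for all
$m\in T_i$. Take dual bases $(m_\mu)$ of $T_i$ and $(y_\mu)$ of $S_i$. Expand
$\alpha=\sum_Jy_J\wedge\beta_J$, where the $y_J$ are the exterior monomials in the
$y_\mu$ and the $\beta_J$ involve only the other summands of $N$. Then
\[
\theta_i\wedge\iota(m_\mu)\alpha=\sum_{J\ni\mu}\pm\,
y_{J\setminus\{\mu\}}\wedge\theta_i\wedge\beta_J.
\]
So the condition is that $\theta_i\wedge\beta_J$ be regular for every
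$J\ne\emptyset$. This is the condition for $\alpha$ to lie in $\shE'$.
\end{proof}

\begin{corollary}
\label{restrict}
The sheaf $\shE_{\tau\eta}$ is locally free. For $\eta\to\eta'$ the structure map
induces an isomorphism $\shE_{\tau\eta}|_{X_{\eta'}}\cong\shE_{\tau\eta'}$.
\end{corollary}

\begin{proof}
Take $\sigma$ to contain $\eta'$. The spaces $U_i$ and $S_i$ chosen for $\eta$
are then a permissible choice for $\eta'$ as well. Now apply
Proposition~\ref{product} and Lemma~\ref{koszul}.
\end{proof}

\begin{example}
Let $n=2$, and let $\omega$ be an edge with non-trivial monodromy. Then
$X_\omega=\PP^1$, $l=1$, and $Z_1$ is a point. The spaces $S_1$ and $U_1$ are
lines, $\shK_1^0=\O(-1)$ and $\shK_1^1=\O\otimes U_1$. So
$\shE^1_{\omega\omega}=(\O\otimes U_1)\oplus(\O(-1)\otimes S_1)$. This bundle has
no $H^1$, and its global sections form the monodromy invariant line $U_1$.
\end{example}

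\subsection{Vanishing}

\begin{proposition}
\label{vanishing}
If $(B,\P)$ is standard, or if $p\in\{0,1,n-1,n\}$, then
$H^q(X_\eta,\shE^p_{\tau\eta})=0$ for $q>0$.
\end{proposition}

\begin{proof}
Take $U_i$ to be the span of $u_{i1},\ldots,u_{id_i}$. Then $\shK_i^{d_i}$ is
trivial, because $\theta_i\wedge\ext^{d_i}U_i=0$. Multiplying out the product in
Proposition~\ref{product}, we find that $\shE^p_{\tau\eta}$ is a direct sum of
bundles
\[
\shK=\bigotimes_{i\in I}\shK_i^{a_i},\qquad I\subseteq\{1,\ldots,l\},\quad
0\le a_i<d_i.
\]
Each $\shK_i^{a_i}$ here comes with a factor from $\ext^{>0}S_i$, so counting
degrees gives
\begin{equation}
\label{degrees}
\sum_{i\in I}(a_i+1)\ \le\ p\ \le\ n-\sum_{i\in I}(d_i-a_i).
\end{equation}
If $I=\emptyset$ then $\shK=\O_Y$, which has no higher cohomology by (E). We show
that for $I\ne\emptyset$ all cohomology of $\shK$ vanishes.

Suppose $(B,\P)$ is standard. The part of the sequence in Lemma~\ref{koszul}
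involving negative powers of $\shL_i$ is a locally split resolution of
$\shK_i^{a_i}$. The tensor product of these is a finite resolution of $\shK$ by
sums of line bundles
\[
\bigotimes_{i\in I}\shL_i^{-b_i},\qquad 1\le b_i\le d_i.
\]
By (E) it suffices to see that $\sum_{i\in I}b_i\Xi_i$ has no lattice point in
its relative interior. A point of the relative interior has the form
$\sum_{i\in I}\sum_{\nu=1}^{d_i}t_{i\nu}u_{i\nu}$ with $t_{i\nu}>0$ and
$\sum_\nu t_{i\nu}<b_i$. For a lattice point the $t_{i\nu}$ are integers, since
the $u_{i\nu}$ are part of a lattice basis. This would give $d_i<b_i$, which is
false.

Now assume only simplicity. If $p\le1$, then \eqref{degrees} forces
$\shK=\shK_i^0=\shL_i^{-1}$ with $d_i>0$, and (E) applies because $\Xi_i$ is
elementary. If $p\ge n-1$, then \eqref{degrees} forces $\shK=\shK_i^{d_i-1}$. In
this case the other end of the Koszul complex reads
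\[
0\to\shK_i^{d_i-1}\to\O_Y^{\oplus(d_i+1)}
\xrightarrow{\ (\pm x_{i\nu})\ }\shL_i\to0.
\]
The last map is bijective on global sections, and $\O_Y$ and $\shL_i$ have no
higher cohomology. So $\shK$ has no cohomology.
\end{proof}

\section{Cohomology of the log Calabi-Yau space}

\subsection{The barycentric resolution}

A \emph{chain} is a sequence $c=(\tau_0\to\cdots\to\tau_k)$ of arrows between
cells of strictly increasing dimension. Chains index the simplices of the
barycentric subdivision of $\P$. Put
\[
\C^k(\Omega^p)=\bigoplus_{\tau_0\to\cdots\to\tau_k}
q_{\tau_k*}\shE^p_{\tau_0\tau_k},\qquad
(\delta\alpha)_{\tau_0\ldots\tau_{k+1}}=\sum_{\mu=0}^{k+1}(-1)^\mu
\alpha_{\tau_0\ldots\hat\tau_\mu\ldots\tau_{k+1}},
\]
where each term is carried to $\shE^p_{\tau_0\tau_{k+1}}$ by the structure map.

A local section $\alpha$ of $\Omega^p$ yields sections $\psi_v(q_v^*\alpha)$ off
$Z$. These extend across $q_v^{-1}(Z)$, which has codimension at least two in the
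normal variety $X_v$. For $v\to\tau$, their restrictions to $X_\tau$ form a
section of $\shE^p_{\tau\tau}$. This defines a map
$\Omega^p\to\C^0(\Omega^p)$ with image in $\ker\delta$. Both this map and
$\delta$ commute with $d$.

\begin{theorem}
\label{resolution}
The sequence $0\to\Omega^p\to\C^0(\Omega^p)\to\C^1(\Omega^p)\to\cdots$ is exact.
\end{theorem}

\begin{proof}
\emph{Step 1. A filtration.}
Let $\shI_\eta\subseteq\O_{X_\eta}$ be the ideal of the toric boundary. For a
vector bundle $\shV$ on $X_\tau$, let $F_m\shV$ consist of the sections vanishing
on all strata $X_\eta$ with $\dim\eta>m$. Then $F_{-1}\shV=0$ and
$F_n\shV=\shV$, and restriction gives
\begin{equation}
\label{graded}
\gr_m\shV=\bigoplus_{\tau\to\eta,\ \dim\eta=m}\shI_\eta\cdot\shV|_{X_\eta}.
\end{equation}
In the same way a vector bundle $\shV$ on an open subset of $X_0$ has a
filtration with
$\gr_m\shV=\bigoplus_{\dim\eta=m}q_{\eta*}(\shI_\eta\cdot q_\eta^*\shV)$. Indeed,
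it is enough to check both formulas for the structure sheaves of $V_\tau$ and
$V(\sigma)$. Their coordinate rings have bases of monomials $z^a$, where
$a\in P_\sigma$ vanishes on $\tau$, respectively somewhere on $\sigma$. Sort the
monomials by the face $\eta=a^{-1}(0)$. Those with $\dim\eta\le m$ span $F_m$, and
those with a given $\eta$ form a basis of $\shI_\eta$ on $V_\eta$.

The differential $\delta$ respects these filtrations. By \eqref{graded} and
Corollary~\ref{restrict},
\[
\gr_m\C^\bullet(\Omega^p)=\bigoplus_{\dim\eta=m}q_{\eta*}\shG_\eta^\bullet,
\qquad
\shG_\eta^k=\bigoplus_{\tau_0\subsetneq\cdots\subsetneq\tau_k\subseteq\eta}
\shI_\eta\cdot\shE^p_{\tau_0\eta}.
\]
The last sum runs over chains of faces of the polytope covering $\eta$, and the
differential is given by the same formula as before.

\emph{Step 2. The graded pieces.}
Let $\alpha\in\shG_\eta^k$ be a cocycle with $k>0$. Put
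\[
\beta_{\tau_0\ldots\tau_{k-1}}=
\begin{cases}
(-1)^k\alpha_{\tau_0\ldots\tau_{k-1}\eta}&\text{if }\tau_{k-1}\ne\eta,\\
0&\text{if }\tau_{k-1}=\eta.
\end{cases}
\]
Then $\delta\beta=\alpha$. On a chain ending in $\eta$ this is the definition of
$\beta$, and on any other chain it is the equation
$(\delta\alpha)_{\tau_0\ldots\tau_k\eta}=0$. Likewise, a $0$-cochain $\alpha$ is
a cocycle exactly when each $\alpha_\tau$ is the image of $\alpha_\eta$. So the
only cohomology of $\shG_\eta^\bullet$ is $\shI_\eta\cdot\shE^p_{\eta\eta}$, in
degree zero. As the maps $q_\eta$ are finite, it follows that
$\C^\bullet(\Omega^p)$ is exact in positive degrees on all of $X_0$.

\emph{Step 3. Degree zero.}
Let $\shH=\ker(\delta)\subseteq\C^0(\Omega^p)$. Off $Z$ the sheaf $\Omega^p$ is a
vector bundle and $\shE^p_{\eta\eta}=q_\eta^*\Omega^p$. There, by Steps 1 and 2,
$\Omega^p\to\C^\bullet(\Omega^p)$ is a quasi-isomorphism on each graded piece.
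Hence $j^*\Omega^p\cong j^*\shH$. The composition
\[
\Omega^p\to\shH\to j_*j^*\shH\cong j_*j^*\Omega^p=\Omega^p
\]
is the identity, and the second arrow is injective because $\C^0(\Omega^p)$ has
no sections supported in $Z$. So $\Omega^p\cong\shH$.
\end{proof}

\subsection{The Hodge decomposition}

Write $\shF^p=i_*\ext^p\check\Lambda\otimes\kk$. For a chain $c$, let
$W_c\subseteq B$ be the open star of the corresponding simplex. The sets $W_\tau$
cover $B$, and the connected components of their intersections are the $W_c$.
Each $W_c$ is an open cone with apex in the simplex $c$. Since $\Delta$ is a
subcomplex, $\shF^p$ is constant along the open rays of this cone, so it has no
higher cohomology on $W_c$ (compare \cite{KS}, Proposition~8.1.4). Thus
$H^*(B,\shF^p)$ is the cohomology of the \v Cech complex with terms
$\bigoplus_c\Gamma(W_c,\shF^p)$.

\begin{lemma}
\label{sections}
The complex $\Gamma(X_0,\C^\bullet(\Omega^p))$ is canonically this \v Cech
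complex, and $d$ vanishes on it.
\end{lemma}

\begin{proof}
Let $c$ be a chain beginning with $\tau$ and ending with $\eta$. Call a tuple of
constants $\alpha_v\in\ext^pN_v$, $v\to\tau$, \emph{parallel} if for every
$\eta\to\sigma$ its members have the same parallel transport into $\sigma$. We
show that $\Gamma(W_c,\shF^p)$ and $\Gamma(X_\eta,\shE^p_{\tau\eta})$ are both the
space of parallel tuples. This suffices, since on both sides the restriction
maps then just forget components, and $d$ annihilates constants.

The set $W_c\setminus\Delta$ is covered by the connected sets
$W_{v\to c}\subseteq W_v$ for $v\to\tau$ and $W_{c\to\sigma}\subseteq W_\sigma$
for $\eta\to\sigma$, where repeated cells in a chain are dropped. Two sets of the
same kind are disjoint, and two of different kinds meet in the non-empty
connected set $W_{v\to c\to\sigma}$. As $\check\Lambda$ is constant on $W_v$ and
on $W_\sigma$, a section of $\shF^p$ over $W_c$ is the same as a parallel tuple.

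A global section of $\shE^p_{\tau\eta}$ has constant components, because $X_\eta$
is complete. Given $\eta\to\sigma$, evaluate \eqref{edge} at the fixed point
$X_\sigma$. There $f_\omega\ne0$ and $df_\omega=0$, so $\alpha_v=\alpha_{v'}$ after
transport into $\sigma$. The tuple is therefore parallel.

Conversely, let $(\alpha_v)$ be parallel. Fix $\eta\to\sigma$ and an edge $\omega$
of $\tau$ with endpoints $v,v'$. For every $\eta\to\sigma'$, the element
$\alpha_v$ is invariant under the loop through $v,\sigma,v',\sigma'$. By (C) this
means $n_\omega^{\sigma\sigma'}\wedge\iota(d_{vv'})\alpha_v=0$. Again by (C), the
form $\dlog f_\omega$ on $X_\eta$ takes values in the span of these vectors
$n_\omega^{\sigma\sigma'}$. So the last term of \eqref{edge} is zero, and
\eqref{edge} holds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, (1) and (2)]
Under either hypothesis of (1), Theorem~\ref{resolution} and
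Proposition~\ref{vanishing} show that $\C^\bullet(\Omega^p)$ is an acyclic
resolution of $\Omega^p$. By Lemma~\ref{sections} its global sections compute
$H^*(B,\shF^p)$. The resolution and the identification in Lemma~\ref{sections}
involve no choices, so the resulting isomorphism is canonical.

If $(B,\P)$ is standard, this applies to every $p$. Then
$\HH^*(X_0,\Omega^\bullet)$ is the total cohomology of the double complex
$\Gamma(X_0,\C^\bullet(\Omega^\bullet))$, with differentials $\delta$ and $d$.
Since $d=0$ on this double complex, its cohomology in degree $r$ is
$\bigoplus_{p+q=r}H^q(B,\shF^p)$.
\end{proof}

\subsection{The tangent sheaf}

Write $\Theta=\Theta_{X_0^\dagger/\kk^\dagger}$. Each $V(\sigma)$ is a Cartier
divisor in a toric variety, so $X_0$ is Cohen--Macaulay and
$j_*j^*\O_{X_0}=\O_{X_0}$. A log derivation $(D,\Dlog)$ is a pair of maps with
values in $\O_{X_0}$, so it extends uniquely across $Z$. That is,
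$\Theta=j_*j^*\Theta$.

\begin{proof}[Proof of Theorem~\ref{main}, (3)]
By hypothesis $\ext^n\check\Lambda$ has a global generator. Contraction with it
gives $i_*\Lambda\otimes\kk\cong\shF^{n-1}$. By Lemma~\ref{sections} and
Theorem~\ref{resolution}, the same generator defines a global section of
$\Omega^n$. Its image under each $\psi_v$ is a non-zero constant, so it vanishes
nowhere off $Z$. Contraction with this section gives
$j^*\Theta\cong j^*\Omega^{n-1}$, hence $\Theta\cong\Omega^{n-1}$. Now apply (1)
with $p=n-1$. The generator has been used once on each side, so the isomorphism
obtained does not depend on it.

For the last assertion we recall the definition of the functor (\cite{PartII},
Definition~2.7). A divisorial deformation over a local Artinian
$\kk[[t]]$-algebra $A$ is a flat deformation which is log smooth off $Z$ and,
along $Z$, is \'etale locally the base change to $A$ of a prescribed family over
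$\kk[t]$. The central fibre of that family is \'etale locally $X_0^\dagger$; its
shape plays no role here. The tangent space is the set of isomorphism classes of
such deformations over $A=\kk[\epsilon]/(\epsilon^2)$ with $t\mapsto0$.

For this $A$, the base change of any family over $\kk[t]$ is the trivial
deformation of its central fibre, and anything strict \'etale over a trivial
deformation is again trivial. Off $Z$, log smooth liftings are locally unique
(\cite{Kato}, (3.14)). So the divisorial deformations over $A$ are exactly the
\'etale locally trivial ones. The automorphisms of the trivial deformation are
the maps $g\mapsto g+\epsilon Dg$, $m\mapsto(1+\epsilon\Dlog m)\,m$ on functions
and on the log structure, with $(D,\Dlog)\in\Theta$. Hence the locally trivial
deformations are classified by $H^1(X_0,\Theta)$.
\end{proof}

\end{document}
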